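\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator*{\Res}{Res}

\title[A Local Proof of the $x$-$y$ Formula for the Free Energy]
{A Local Proof of the $x$-$y$ Formula for the Free Energy in Topological Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Topological Recursion attaches free energies $F_g$ to a spectral curve, and a second
sequence $F_g^\vee$ once $x$ and $y$ are exchanged. For a compact curve and $g\geq2$,
Hock expressed $F_g-F_g^\vee$ through the residues of an explicit 1-form at the
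singularities of $x$ and $y$, which may be logarithmic.

We give a short proof of this formula. The Legendre relation between the primitives of
$y\,dx$ and $x\,dy$ splits the 1-form into three terms. The splitting shows that the
residue of the form at each ramification point is, up to sign, the contribution of that
point to $(2-2g)F_g$ or $(2-2g)F_g^\vee$. Hock's formula is then the residue theorem.
No computation at the singularities is needed, and the logarithmic case is no
different from the meromorphic one.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Topological Recursion (TR) \cite{EO07} produces a family of multidifferentials
$\omega_{g,n}$ from a spectral curve $(\Sigma,x,y,B)$. The functions $x$ and $y$ play
different roles in it, so the curve $(\Sigma,y,x,B)$ produces another family
$\omega^\vee_{g,n}$. The two are related by the $x$-$y$ duality, which was conjectured in
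\cite{BCGLS}, simplified in \cite{Hoc22} and proved for meromorphic $x,y$ in
\cite{ABDKS22}. The duality persists when $x$ and $y$ have logarithmic singularities,
provided that TR is replaced by Logarithmic Topological Recursion (Log-TR)
\cite{Hoc23,ABDKS23}. We work with Log-TR throughout.

Let $\Ram(x)$ and $\Ram(y)$ be the sets of zeros of $dx$ and $dy$. For $g\geq 2$, the free
energy and its dual are
\begin{equation}\label{eq:F}
F_g=\frac1{2-2g}\sum_{q\in\Ram(x)}\Res_q\Phi\,\omega_{g,1},\qquad
F^\vee_g=\frac1{2-2g}\sum_{q\in\Ram(y)}\Res_q\Phi^\vee\omega^\vee_{g,1},
\end{equation}
where $\Phi$ and $\Phi^\vee$ are local primitives of $y\,dx$ and $x\,dy$. These numbers were
first expected to agree \cite{EO08}, but counterexamples appeared in \cite{BS,BHLMR}.
Eynard and Orantin then computed the difference for meromorphic $x,y$ \cite{EO13}, and
Hock found a formula that also covers logarithmic singularities \cite{Hoc25}. A modified
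free energy for Log-TR has since been introduced in \cite{HMO}; we keep the definition
\eqref{eq:F} of \cite{Hoc25}.

To state Hock's formula, consider the formal series
\begin{equation}\label{eq:T}
T=\sum_{h\geq0,\,n\geq1}\frac{\hbar^{2h+n-2}}{n!}
\int_{y-\hbar u/2}^{y+\hbar u/2}\tilde\omega^\vee_{h,n}-xu,
\qquad
\tilde\omega^\vee_{h,n}=\omega^\vee_{h,n}
-\frac{\delta_{(h,n),(0,2)}\,dy_1dy_2}{(y_1-y_2)^2},
\end{equation}
in which the integral is taken in all $n$ arguments, and the 1-form
\begin{equation}\label{eq:Theta}
\Theta_g=[\hbar^{2g-1}]\,dy\sum_{m\geq2}\frac{d^{m-1}y}{dx^{m-1}}\,[u^m]\frac{e^{T}}{u\hbar}.
\end{equation}
Square brackets denote coefficient extraction. Let $\Sing$ be the set of all
singularities of $x$ and $y$, logarithmic or not, that is, the set of points where $dx$ or
$dy$ has a pole.

\begin{theorem}[{\cite[Theorem 1.1]{Hoc25}}]\label{thm:main}
Let $(\Sigma,x,y,B)$ be a compact spectral curve as in Section~\ref{sec:logtr}, and let
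$g\geq2$. Then
\[
(2-2g)(F_g-F_g^\vee)=\sum_{q\in\Sing}\Res_q\Theta_g .
\]
\end{theorem}

The proof in \cite{Hoc25} follows the plan of \cite{EO13} and transforms the whole sum
$F_g-F_g^\vee$ step by step. It first needs a global identity for
$\sum_{q\in\Ram(x)}\Res_q xy\,\omega_{g,1}$ \cite[Lemma 3.1]{Hoc25}. That identity comes from
a contour deformation and carries correction terms at the logarithmic points. A second
deformation removes the corrections, and a third gives the result. In the first two, the
integrand contains an undifferentiated $x$ or $y$. It is therefore multivalued in the
logarithmic case, and it has to be examined at each type of singularity.

We start from the other side. The form $\Theta_g$ is single-valued, so it is enough to know
its residues at the ramification points. They turn out to be the individual summands of
\eqref{eq:F}.

\begin{theorem}\label{thm:local}
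Under the same assumptions,
\[
\Res_q\Theta_g=
\begin{cases}
-\Res_q\Phi\,\omega_{g,1}, & q\in\Ram(x),\\[1mm]
\phantom{-}\Res_q\Phi^\vee\omega^\vee_{g,1}, & q\in\Ram(y).
\end{cases}
\]
\end{theorem}

Theorem~\ref{thm:main} follows at once by the residue theorem. Theorem~\ref{thm:local} is
read off from the single identity \eqref{eq:split}, on a disc where $x$ and $y$ are
holomorphic. The global identity, its correction terms, their cancellation and all
contours that could meet a branch cut are thus removed from the argument.

We use two inputs, which are also inputs of \cite{Hoc25}: the defining properties of
Log-TR, and the duality formula for $\omega_{g,1}$ from \cite{ABDKS23}. No result of
\cite{Hoc25} is used. The elementary steps have precedents. The normalization
$\Phi+\Phi^\vee=xy$ is used in \cite{EO13}, integrating the duality formula by parts against
$\Phi$ is Hock's idea, and symmetrizing with the loop equations is a device of \cite{EO07}
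that also occurs in \cite{Hoc25}. What is new is the splitting \eqref{eq:split}, which lets
these steps work at each point separately.

\section{Logarithmic Topological Recursion and $x$-$y$ Duality}

This section fixes the conventions and states the two inputs.

\subsection{Logarithmic Topological Recursion}\label{sec:logtr}

Let $\Sigma$ be a compact Riemann surface of any genus, and let $B$ be its Bergman kernel
for some choice of $\mathcal A$-cycles. Let $dx$ and $dy$ be meromorphic differentials with
arbitrary residues and periods. We make the assumptions of \cite{ABDKS23}, on which
\cite{Hoc25} also rests: the zeros of $dx$ and $dy$ are simple, and each of the two
differentials is regular and nonzero at the zeros of the other. Thus $\Ram(x)$, $\Ram(y)$
and $\Sing$ are disjoint finite sets. We write $\partial_xf=df/dx$, $\partial_yf=df/dy$ and
$\cS(t)=(e^{t/2}-e^{-t/2})/t$.

For $p\in\Ram(x)$, let $\sigma$ be the local involution at $p$ that preserves $x$. A
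\emph{log-vital point} of $y$ is a simple pole $a$ of $dy$ at which $dx$ is regular; put
$1/\alpha_a=\Res_a dy$. Log-TR starts from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. For
$I=\{z_1,\dots,z_n\}$ and $2g+n-1>0$ it sets
\begin{align*}
\omega_{g,n+1}(z,I)={}&\sum_{p\in\Ram(x)}\Res_{w\to p}
\frac{\frac12\int_{\sigma w}^{w}B(z,\cdot)}{\omega_{0,1}(w)-\omega_{0,1}(\sigma w)}
\bigg(\omega_{g-1,n+2}(w,\sigma w,I)\\
&\hspace{2cm}+\sum_{\substack{g_1+g_2=g,\ I_1\sqcup I_2=I\\ (g_i,I_i)\neq(0,\emptyset)}}
\omega_{g_1,|I_1|+1}(w,I_1)\,\omega_{g_2,|I_2|+1}(\sigma w,I_2)\bigg)\\
&+\delta_{n,0}\sum_{a}\Res_{w\to a}\Big(\int_a^wB(z,\cdot)\Big)
[\hbar^{2g}]\Big(\frac1{\alpha_a\cS(\alpha_a\hbar\partial_x)}\log(w-a)\Big)dx(w),
\end{align*}
where $a$ runs over the log-vital points of $y$. Without such points this is ordinary TR.

For $g\geq2$ put
\[
R_g(z_1,z_2)=\omega_{g-1,2}(z_1,z_2)+\sum_{h=0}^{g}\omega_{h,1}(z_1)\,\omega_{g-h,1}(z_2).
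\]
We need only the following properties, which in \cite[Definitions 2.1 and 2.5]{ABDKS23}
are part of the definition of Log-TR.
\begin{itemize}
\item[(P)] \emph{Poles.} For $2h+n-2>0$, the differential $\omega_{h,n}$ is symmetric and
meromorphic. In each argument its poles lie in $\Ram(x)$ or, if $n=1$, at the log-vital
points of $y$.
\item[(L)] \emph{Linear loop equation.} For all $h,n\geq0$, the sum
$\omega_{h,n+1}(z,I)+\omega_{h,n+1}(\sigma z,I)$ is holomorphic in $z$ at $p\in\Ram(x)$ and
vanishes there.
\item[(Q)] \emph{Quadratic loop equation.} The quadratic differential $R_g(z,\sigma z)$ is
holomorphic at $p\in\Ram(x)$ and has at least a double zero there.
\end{itemize}
Exchanging $x$ and $y$ defines $\omega^\vee_{h,n}$ and $R^\vee_g$, which have the corresponding
properties. In particular $\omega_{0,1}^\vee=x\,dy$.

\subsection{$x$-$y$ duality}\label{sec:duality}

The integral in \eqref{eq:T} is a formal series in $\hbar u$: one applies
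$\hbar u\,\cS(\hbar u\partial_{y_i})\frac1{dy_i}$ to the $i$-th argument for every $i$, and then
sets all arguments equal to $z$. The term $(h,n)=(0,1)$ combines with $-xu$ to give
$u(\cS(\hbar u\partial_y)-1)x$. Hence $T$ is a power series in $\hbar^2$ without constant term,
whose coefficients are polynomials in $u$. Fix $g\geq2$ and put
\begin{equation}\label{eq:Omega}
\Omega_m=[\hbar^{2g}u^{m+1}]\,e^T\,dy\quad(m\geq0),
\qquad\text{so that}\qquad
\Theta_g=\sum_{m\geq2}(\partial_x^{m-1}y)\,\Omega_m .
\end{equation}
Only finitely many $\Omega_m$ are nonzero.

\begin{theorem}[{\cite[Theorem 2.8 and Remark 2.14]{ABDKS23}, case $n=1$}]\label{thm:duality}
For a spectral curve as in Section~\ref{sec:logtr},
\begin{equation}\label{eq:duality}
\omega_{g,1}=-\sum_{m\geq0}\Big(-d\frac1{dx}\Big)^m\Omega_m ,
\end{equation}
where $d\frac1{dx}$ sends a 1-form $\eta$ to $d(\eta/dx)$.
\end{theorem}

The reference uses $\omega_{0,1}=-y\,dx$, which multiplies $\omega_{h,n}$ and
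$\omega^\vee_{h,n}$ by $(-1)^n$. After $u\mapsto-u$, its sum over graphs with one vertex is the
exponential $e^T$.

Two facts can be read off from the definitions. First, $\Omega_m$ and $\Theta_g$ do not change
when constants are added to $x$ and $y$, so they are single-valued meromorphic forms on
$\Sigma$. Outside $\Ram(y)\cup\Sing$, the function $y$ is a local coordinate and all
$\tilde\omega^\vee_{h,n}$ are holomorphic, by (P). Hence so are the $\Omega_m$, and
\begin{equation}\label{eq:poles}
\text{all poles of $\Theta_g$ lie in }\Ram(x)\sqcup\Ram(y)\sqcup\Sing .
\end{equation}
Second, since $\cS(t)=1+O(t^2)$,
\[
T=u\sum_{h\geq1}\hbar^{2h}\,\frac{\omega^\vee_{h,1}(z)}{dy}
+\frac{u^2}2\sum_{h\geq0}\hbar^{2h+2}\,\frac{\tilde\omega^\vee_{h,2}(z,z)}{dy^2}+O(u^3).
\]
The coefficients of $u$ and $u^2$ in $e^T$ therefore give
\begin{equation}\label{eq:low}
\Omega_0=\omega^\vee_{g,1},\qquad x\,\Omega_0+\Omega_1=\frac{R^\vee_g(z,z)}{2\,dy}.
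\end{equation}
Here $x\,\Omega_0$ supplies the terms $h=0$ and $h=g$ of $R_g^\vee$, and $\Omega_1$ supplies the rest.

\section{Free Energy $F_g$}

\subsection{Difference between $F_g$ and $F_g^\vee$}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $q\in\Ram(x)\cup\Ram(y)$. On a small disc around $q$, take any branches of $x$ and $y$,
and primitives $\Phi,\Phi^\vee$ with $\Phi+\Phi^\vee=xy$. All four functions are holomorphic.
Since $\partial_x^{m-1}y=\partial_x^m\Phi$, adding and subtracting the terms $m=0,1$ in
\eqref{eq:Omega} gives
\begin{equation}\label{eq:split}
\boxed{\ \Theta_g=\sum_{m\geq0}(\partial_x^m\Phi)\,\Omega_m\;+\;\Phi^\vee\Omega_0\;-\;y\,(x\,\Omega_0+\Omega_1).\ }
\end{equation}
We take the residue of each term at $q$.

\emph{The first term has residue $-\Res_q\Phi\,\omega_{g,1}$.} This is \eqref{eq:duality}
integrated by parts, because $(\partial_xf)\,\eta$ and $-f\,d(\eta/dx)$ differ by the exact form
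$d(f\eta/dx)$.

\emph{The second term equals $\Phi^\vee\omega_{g,1}^\vee$}, by \eqref{eq:low}.

\emph{The third term has no residue.} By \eqref{eq:low} it equals
$-\frac{y}{2\,dy}R_g^\vee(z,z)$, which is holomorphic at $q$ if $q\in\Ram(x)$. If $q\in\Ram(y)$,
let $\sigma$ be the involution at $q$ that preserves $y$, and write
\begin{equation}\label{eq:trace}
R_g^\vee(z,z)+R_g^\vee(\sigma z,\sigma z)
=\sum_{i,j\in\{0,1\}}R_g^\vee(\sigma^iz,\sigma^jz)-2R_g^\vee(z,\sigma z).
\end{equation}
As $g\geq2$, the bidifferential $R^\vee_g$ has no pole along the diagonal. By (L) in each
argument, $\sum_{i,j}R_g^\vee(\sigma^iz_1,\sigma^jz_2)$ is then holomorphic near $(q,q)$ and
vanishes on $z_1=q$ and on $z_2=q$. Together with (Q), this shows that \eqref{eq:trace}
vanishes at $q$. Now $y/dy$ has at most a simple pole, and $\sigma$ preserves both $y/dy$
and residues at $q$. Therefore
\[
2\Res_q\frac y{dy}R_g^\vee(z,z)
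=\Res_q\frac y{dy}\big(R_g^\vee(z,z)+R_g^\vee(\sigma z,\sigma z)\big)=0 .
\]

Altogether,
$\Res_q\Theta_g=\Res_q\Phi^\vee\omega^\vee_{g,1}-\Res_q\Phi\,\omega_{g,1}$. This is the claim, since
by (P) the form $\omega^\vee_{g,1}$ is holomorphic on $\Ram(x)$ and $\omega_{g,1}$ is holomorphic on
$\Ram(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The residues of $\Theta_g$ on the compact surface $\Sigma$ add up to zero. By
\eqref{eq:poles}, Theorem~\ref{thm:local} and \eqref{eq:F}, this reads
\[
-(2-2g)F_g+(2-2g)F_g^\vee+\sum_{q\in\Sing}\Res_q\Theta_g=0. \qedhere
\]
\end{proof}

\begin{remark}
The branches of $x,y$ and one of the two primitives were arbitrary, and were chosen
separately at each point. As $\Theta_g$ does not depend on them, the proof also shows that
the summands of \eqref{eq:F} do not.
\end{remark}

\begin{remark}
Identity \eqref{eq:split} explains the shape of the formula. Where $x$ is a local
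coordinate, $\Phi^\vee$ is the Legendre transform of $\Phi=\Phi(x)$, and
\[
\Phi(x+t)+\Phi^\vee-y\,(x+t)=\sum_{m\geq2}(\partial_x^{m-1}y)\,\frac{t^m}{m!}.
\]
Replacing $t^m/m!$ by $\Omega_m$ gives \eqref{eq:split}. So the sum in \eqref{eq:Theta} starts
at $m=2$ because the tangent line has been subtracted from $\Phi$. This subtraction also
removes the ambiguity of $\Phi$, which is an affine function of $x$.
\end{remark}

\subsection{Free Energy of the Harer--Zagier curve}

As a check on signs, take $x=z+1/z$ and $y=z$ on $\mathbb P^1$, with $g=2$. Here
$F_2^\vee=0$, and only $\omega_{0,1}^\vee$ contributes to $T$:
\[
T=\frac{\hbar^2u^3}{12z^3}+\frac{\hbar^4u^5}{80z^5}+O(\hbar^6),\qquad
\Theta_2=(\partial_x^3z)\frac{dz}{80z^5}+(\partial_x^4z)\frac{dz}{288z^6}.
\]
This form is regular at $\infty$. At $0$ we have $\partial_x^3z=-6z^4+\cdots$ and
$\partial_x^4z=24z^5+\cdots$, so the residue is $-\frac3{40}+\frac1{12}=\frac1{120}$.
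Theorem~\ref{thm:main} gives $F_2=-\frac1{240}$, the orbifold Euler characteristic of
$\mathcal M_2$ \cite{HZ}.

\section{Concluding comments}

The proof never looks at the points of $\Sing$. In particular, the principal parts that
Log-TR prescribes at log-vital points matter only in that they make \eqref{eq:duality}
true. In \cite[Theorem 3.2]{Hoc25} the formula is restated with the sum taken over a
subset of $\Sing$. Appendix~\ref{app}, which is not needed for Theorem~\ref{thm:main}, shows
that the omitted points do not contribute. Hence that version follows as well.

The argument is also insensitive to the order of ramification. Suppose that $dy$ vanishes
to order $k-1$ at $q$, and let $\sigma$ generate the local deck group. The linear and
quadratic loop equations then say that $\sum_i\omega^\vee_{h,n+1}(\sigma^iz,I)/dy$ and
$\sum_{i\neq j}R_g^\vee(\sigma^iz,\sigma^jz)/dy^2$ are holomorphic at $q$, with
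$i,j\in\mathbb Z/k$. As in \eqref{eq:trace}, it follows that
$\sum_iR_g^\vee(\sigma^iz,\sigma^iz)/dy^2$ is holomorphic, so the third term of \eqref{eq:split}
again has no residue. No other step involves the order of a zero. Both theorems therefore
hold for higher order TR \cite{BE} whenever these loop equations, (P) and
\eqref{eq:duality} hold; see \cite{ABDKS24} for the duality in that setting.

\appendix
\section{Singularities that do not contribute}\label{app}

In \cite[Theorem 3.2]{Hoc25} the sum runs over two kinds of points. The first are the
logarithmic singularities of one of $x,y$ at which the differential of the other is regular.
The second are the non-logarithmic singularities at which $y\,dx$ or $x\,dy$ has a nonzero
residue.

\begin{proposition}\label{prop:vanish}
Let $g\geq2$ and $q\in\Sing$. Then $\Theta_g$ is holomorphic at $q$, unless exactly one of
$dx,dy$ has a pole at $q$ and this pole has order at most two.
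\end{proposition}

An exceptional point is of the first kind if the pole has a residue. Otherwise one of $x,y$
has a simple pole and the other is a local coordinate, so
$\Res_qy\,dx=-\Res_qx\,dy\neq0$ and the point is of the second kind. The restricted sum thus
equals the sum over $\Sing$.

\begin{proof}
Let $z$ be a local coordinate centred at $q$. Up to nonvanishing holomorphic factors,
write $dx=z^{-r}\,dz/z$ and $dy=z^{-s}\,dz/z$ with $r,s\geq-1$, and put $\nu=r+s$. If $q$ is not
exceptional, then either $\nu\geq1$ or $r=s=0$, and $q$ is not log-vital. The operators
$\partial_x$ and $\partial_y$ send $O(z^k)$ to $O(z^{k+r})$ and $O(z^{k+s})$, respectively. Split
\[
\tilde\omega_{0,2}^\vee=\Big(B-\frac{dz_1dz_2}{(z_1-z_2)^2}\Big)+d_1d_2\log\frac{z_1-z_2}{y_1-y_2}.
\]
Give a term $\hbar^lu^jf(z)$ the \emph{weight} $jr+\operatorname{ord}_qf$. Weights add under
multiplication. The terms of $T$ are of three types.
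\begin{itemize}
\item[(a)] The series $u(\cS(\hbar u\partial_y)-1)x$ consists of multiples of
$\hbar^{2k}u^{2k+1}\partial_y^{2k}x$ with $k\geq1$. Since $\partial_yx=O(z^{s-r})$, these have
weight at least $2k\nu$.
\item[(b)] With $z'=\partial_yz$ and $z'_\pm=e^{\pm\hbar u\partial_y/2}z'$, the second part of
$\tilde\omega^\vee_{0,2}$ contributes
\[
\frac12\log\frac{z'_+z'_-}{\big(\cS(\hbar u\partial_y)z'\big)^2}.
\]
This is even in $\hbar u$, and $(\partial_y^jz')/z'=O(z^{js})$. So it consists of terms
$(\hbar u)^{2k}O(z^{2ks})$ with $k\geq1$, of weight at least $2k\nu$.
\item[(c)] All remaining differentials are holomorphic at $q$, by (P). Their terms of degree
$j\geq1$ in $u$ arise from $n\geq1$ divisions by $dy$ and $j-n$ derivatives $\partial_y$. They are
therefore $O(z^{js+1})$, of weight at least $j\nu+1$.
\end{itemize}

Suppose $\nu\geq1$. Since $\partial_x^{m-1}y=O(z^{(m-1)r-s})$, a term of $e^T$ of weight $w$ and
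degree $m+1\geq3$ in $u$ contributes $O(z^{w-2\nu})\,dz/z$ to $\Theta_g$. It suffices to show
$w>2\nu$. Every term of $T$ has weight greater than $\nu$, which settles products of two or
more terms. A single term of type (a) or (b) must have $k=g\geq2$, and one of type (c) must
have $j\geq3$. In each case $w>2\nu$.

Suppose $r=s=0$. Then $\partial_xy$, $\partial_yx$ and all terms of $T$ are holomorphic at $q$, and
the vector fields $\partial_x,\partial_y$ vanish there. For $m\geq3$, the zero of
$\partial_x^{m-1}y$ cancels the simple pole of $dy$. For $m=2$, note that the terms of types
(a) and (c) vanish at $q$. The value of $e^T$ at $q$ is thus even in $u$, so $[u^3]e^T$
vanishes at $q$ and $\Omega_2$ is holomorphic.
\end{proof}

\end{document}
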